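\documentclass{amsart}
\usepackage{amssymb,enumerate}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\sEnd}{\operatorname{\underline{End}}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hi}{\operatorname{H}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\La}{\Lambda}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{TheoremILP}{Theorem ILP}
\newtheorem*{Theorem1}{Theorem 1}
\newtheorem*{Theorem2}{Theorem 2}
\newtheorem*{Theorem3}{Theorem 3}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{chunk}[theorem]{}
\numberwithin{equation}{theorem}

\begin{document}

\title[Self-extensions of simple modules]{Self-extensions of simple modules over\\ graded self-injective algebras}
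\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a non-projective simple module over a finite-dimensional
self-injective algebra with a positive grading has non-zero
self-extensions in infinitely many degrees, and we give a sharp lower
bound for their total dimension. This proves the extension conjecture
for such algebras. When the algebra is symmetric and the field is
algebraically closed, we also prove Tachikawa's second conjecture for
every module whose stable endomorphisms are scalars.
\end{abstract}
\maketitle

\section*{Introduction}

Let $\La$ be a finite-dimensional algebra over a field $k$. Modules are
finite-dimensional left modules. We say that $\La$ is {\em positively
graded} if it has a grading $\La=\bigoplus_{w\ge0}\La_w$ with $\La_0$
semisimple; it need not be generated in degrees $0$ and $1$.

Given a simple module $S$, we are interested in the numbers
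\[
e_n(S)=\frac{\dim_k\Ext^n_\La(S,S)}{\dim_k\End_\La(S)}\,.
\]
The number $e_n(S)$ counts the copies of the projective cover of $S$ in
the $n$th term of the minimal projective resolution of $S$. Igusa, Liu
and Paquette \cite{ILP} proved the strong no loop conjecture:

\begin{TheoremILP}
If $k$ is algebraically closed and $e_1(S)\ne0$, then $S$ has infinite
projective dimension.
\end{TheoremILP}

The {\em extension conjecture} of Liu and Morin \cite{LM}, see also
\cite{ILP}, asserts more: if $e_1(S)\neq0$, then $e_n(S)\ne0$ for
infinitely many $n$. It has been proved for monomial algebras
\cite{GSZ} and for special biserial algebras \cite{LM}. Over a
self-injective algebra Theorem ILP gives no information, since every
non-projective module has infinite projective dimension. There the
conjecture is known under the finite generation hypothesis on
Hochschild cohomology used in \cite{EHSST}. That hypothesis forces
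resolutions to grow polynomially, and it fails for many graded
self-injective algebras.

Our main result settles the conjecture for all positively graded
self-injective algebras, over any field. The hypothesis $e_1(S)\ne0$
turns out to be unnecessary.

\begin{Theorem1}
Let $\La$ be positively graded and self-injective, and let $D$ be the
sum of the top degrees of the indecomposable projective modules, each
generated in degree $0$ and counted once. If $S$ is a non-projective
simple module, then
\[
e_1(S)+\dots+e_N(S)\ge\lfloor N/D\rfloor\qquad\text{for all }N\ge1\,.
\]
In particular, $\Ext^n_\La(S,S)\ne0$ for infinitely many $n$.
\end{Theorem1}

This is a case of Theorem \ref{simple} in Section 2, where
self-injectivity is weakened to the vanishing of $\Ext^n_\La(S,\La)$
for $n>0$. For each value of $D$ there is an algebra for which equality
holds for all $N$. The theorem applies to the trivial extension of any
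positively graded algebra. It also shows that a non-semisimple
finite-dimensional Hopf algebra has infinite-dimensional cohomology as
soon as its underlying algebra can be positively graded.

The proof rests on the fact that the Euler series of the resolutions of
all graded modules are rational, with a common denominator: the
determinant $\Delta(t)$ of the graded Cartan matrix. This matrix was
used by Wilson \cite{W} to prove the generalized Nakayama conjecture
for positively graded algebras. We compare the behavior at $0$ and at
$\infty$ of the Euler series of $\Ext$. That idea comes from
commutative algebra; see Avramov, Buchweitz and Sally \cite{ABS}. The
necessary facts are proved in Section 1.

The roots of $\Delta(t)$ also give information on growth.

\begin{Theorem2}
Let $\La$ and $S$ be as in Theorem 1. If no root of $\Delta(t)$ is a
root of unity, then $\limsup_n\sqrt[n]{e_n(S)}>1$.
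\end{Theorem2}

It is proved in Section 3. For Koszul algebras whose denominator has a
good factorization in the sense of \c Sega \cite{Se}, we determine the
rate of growth exactly.

Tachikawa's second conjecture \cite{T} states that a module $M$ over a
self-injective algebra is projective if $\Ext^n_\La(M,M)=0$ for all
$n>0$. It holds when the cube of the radical is zero, see Zhang and
Zhou \cite{ZZ}, and over quantum complete intersections, see Xia
\cite{X}. A counterexample over a symmetric algebra was recently given
in \cite{O}. Theorem 1 excludes simple counterexamples over positively
graded algebras. In the symmetric case we exclude a larger class, which
is defined in terms of the stable category alone. Write $\sEnd_\La(M)$
for the algebra of endomorphisms of $M$ modulo those that factor
through a projective module.

\begin{Theorem3}
Let $k$ be algebraically closed and let $\La$ be positively graded and
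symmetric. If $M$ is a module, not assumed to be graded, with
$\sEnd_\La(M)=k$, then $\Ext^n_\La(M,M)\ne0$ for some $n>0$.
\end{Theorem3}

This follows from Theorem \ref{symmetric} in Section 4.

The grading is used in an essential way throughout. We do not settle
the extension conjecture for arbitrary algebras, nor for self-injective
algebras that have no positive grading.

\section{Rational Euler series}

Throughout this section $\La$ is positively graded and $M$, $N$ are
graded modules.

For a finite-dimensional graded vector space $V$ we set
$\Hi_V(t)=\sum_w(\dim_kV_w)t^w$ and $V(j)_w=V_{j+w}$. The spaces
$\Ext^n_\La(M,N)$ are graded, with the convention that a homomorphism
of degree $w$ maps $M_j$ to $N_{j+w}$.

\begin{chunk}\label{cartan}
The radical of $\La$ is $\La_{>0}$. Let $S_1,\dots,S_r$ be the simple
modules, placed in degree $0$. Set $d_i=\dim_k\End_\La(S_i)$, and let
$P_i=\La\otimes_{\La_0}S_i$ be the graded projective cover of $S_i$.
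Let $h_N$ be the column vector with entries
\[
h_{N,i}(t)=\sum_w[N_w:S_i]\,t^w\in\mathbb Z[t,t^{-1}]\,,
\]
where $[N_w:S_i]$ is the multiplicity of $S_i$ in the $\La_0$-module
$N_w$. From $\Hom_\La(P_i(-w),N)_j\cong\Hom_{\La_0}(S_i,N_{w+j})$ we get
\begin{equation}\label{hom}
\Hi_{\Hom_\La(P_i(-w),N)}(t)=d_i\,t^{-w}\,h_{N,i}(t)\,.
\end{equation}

The {\em graded Cartan matrix} $C(t)$ has columns
$h_{P_1},\dots,h_{P_r}$. Its entries lie in $\mathbb Z[t]$, and $C(0)$
is the identity matrix. Thus $\Delta(t)=\det C(t)$ satisfies
$\Delta(0)=1$.
\end{chunk}

\begin{chunk}\label{resolution}
Let $F$ be the minimal graded projective resolution of $M$, and write
\[
F_n=\bigoplus_{i,w}P_i(-w)^{b_{n,i,w}}\,.
\]
If $M_w=0$ for $w<a$, then minimality gives $b_{n,i,w}=0$ for $w<a+n$.
We may therefore form the column vector $p_M$ with entries
\[
p_{M,i}(t)=\sum_{n,w}(-1)^nb_{n,i,w}\,t^w\in t^a\,\mathbb Z[[t]]\,.
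\]
In each degree $F$ is a finite resolution of the corresponding
component of $M$, so
\begin{equation}\label{Cp}
C(t)\,p_M(t)=h_M(t)\,.
\end{equation}
Hence $\Delta(t)p_{M,i}(t)$ is a Laurent polynomial for all $M$ and
$i$. We identify $p_{M,i}$ with the rational function that it
represents.
\end{chunk}

We now define a rational function
\[
\langle M,N\rangle(t)=\sum_{i=1}^rd_i\,p_{M,i}(t^{-1})\,h_{N,i}(t)\in\mathbb Q(t)\,.
\]
Part (1) of the next lemma comes from its expansion at $\infty$. Part
(2) will be used to control it at $0$.

\begin{lemma}\label{euler}
The following hold.
\begin{enumerate}[{\quad\rm(1)}]
\item If $\Ext^n_\La(M,N)=0$ for $n\gg0$, then
$\langle M,N\rangle(t)=\sum_n(-1)^n\Hi_{\Ext^n_\La(M,N)}(t)$.
\item $\langle M,N\rangle(t)=\sum_{j=1}^r\langle M,P_j\rangle(t)\,p_{N,j}(t)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose that $M_w=0$ for $w<a$ and $N_w=0$ for $w>c$. By
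\ref{resolution}, the space $\Hom_\La(F_n,N)$ is zero in degrees
greater than $c-a-n$. Thus $\Hom_\La(F,N)$ is a finite complex in each
degree, and in the field $\mathbb Q((t^{-1}))$ we have
\[
\sum_n(-1)^n\Hi_{\Ext^n_\La(M,N)}(t)=\sum_n(-1)^n\Hi_{\Hom_\La(F_n,N)}(t)\,.
\]
By \eqref{hom}, the right side is the image of $\langle M,N\rangle$
under the embedding $\mathbb Q(t)\subset\mathbb Q((t^{-1}))$. By
hypothesis the left side is a Laurent polynomial, so the equality holds
in $\mathbb Q(t)$.

(2) Equation \eqref{Cp} for $N$ reads $h_{N,i}=\sum_jh_{P_j,i}\,p_{N,j}$.
Substitute this in the definition of $\langle M,N\rangle$.
\end{proof}

\begin{proposition}\label{order}
Let $S$ be a non-projective simple module, placed in degree $0$, such
that $\Ext^n_\La(S,\La)=0$ for all $n>0$. Then the rational function
$\langle S,S\rangle(t)$ is regular at $t=0$ and vanishes there.
\end{proposition}

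\begin{proof}
Lemma \ref{euler}(1) gives
$\langle S,P_j\rangle(t)=\Hi_{\Hom_\La(S,P_j)}(t)$. There are no
non-zero maps $S\to P_j$ of negative degree. If there were one of
degree $0$, its composition with $P_j\to S_j$ would be bijective, and
$S$ would be a direct summand of $P_j$. As $S$ is not projective, we
conclude that $\langle S,P_j\rangle$ lies in $t\,\mathbb Z[t]$. Each
$p_{S,j}$ is regular at $0$ by \ref{resolution}, so Lemma
\ref{euler}(2) gives the assertion.
\end{proof}

\section{Simple modules}

In this section $\La$ is positively graded. We write $s_j$ for the
largest degree in which $P_j$ is non-zero, and set $s=\max_js_j$ and
$\delta=\deg\Delta(t)$.

\begin{chunk}\label{degree}
One has $\delta\le s_1+\dots+s_r$, with equality if $\La$ is
self-injective.

Indeed, the entries of the $j$th column of $C(t)$ have degree at most
$s_j$, which gives the inequality. The component $(P_j)_{s_j}$ lies in
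the socle of $P_j$. When $\La$ is self-injective, these socles are
simple and pairwise non-isomorphic as ungraded modules. The coefficient
of $t^{s_1+\dots+s_r}$ in $\Delta(t)$ is then the determinant of a
permutation matrix.
\end{chunk}

\begin{theorem}\label{simple}
Let $S$ be a non-projective simple module with $\Ext^n_\La(S,\La)=0$
for all $n>0$. Then $\delta\ge1$, and the following hold.
\begin{enumerate}[{\quad\rm(1)}]
\item $e_1(S)+\dots+e_N(S)\ge\lfloor N/\delta\rfloor$ for all $N\ge1$.
\item For each $a\ge1$ there is an $n$ with $a\le n\le(a-1)s+\delta$
and $e_n(S)\ne0$.
\item If $\La$ is Koszul, then any $\delta$ consecutive positive
integers include an $n$ with $e_n(S)\ne0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Say $S=S_i$, and use the notation of \ref{resolution} for $M=S$. Set
\[
f(t)=p_{S,i}(t)=\sum_{w\ge0}c_wt^w\,,\qquad\text{so that}\qquad
c_w=\sum_{n=0}^w(-1)^nb_{n,i,w}\,.
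\]
We have $c_0=1$, and $b_{0,i,w}=0$ for $w>0$. Minimality of the
resolution gives $e_n(S)=\sum_wb_{n,i,w}$.

Since $h_S$ is the $i$th standard basis vector,
$\langle S,S\rangle(t)=d_if(t^{-1})$. By Proposition \ref{order}, the
function $f$ vanishes at $\infty$. On the other hand, \eqref{Cp} and
Cramer's rule yield
\[
\Delta(t)f(t)=\Delta_i(t)\,,
\]
where $\Delta_i(t)\in\mathbb Z[t]$ is the $(i,i)$ cofactor of $C(t)$.
As $f\ne0$, it follows that $0\le\deg\Delta_i<\delta$. Write
$\Delta(t)=\sum_{j=0}^\delta a_jt^j$, with $a_\delta\ne0$. Comparing
coefficients of $t^{m+\delta}$, we obtain
\[
a_0c_{m+\delta}+\dots+a_{\delta-1}c_{m+1}+a_\delta c_m=0
\qquad\text{for all }m\ge0\,.
\]
Thus $c_{m+1}=\dots=c_{m+\delta}=0$ implies $c_m=0$. By descending
induction it would imply $c_0=0$, which is false. Therefore:
\begin{equation}\label{window}
\text{for each $m\ge0$ there is a $w$ with $m<w\le m+\delta$ and $c_w\ne0$.}
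\end{equation}
For such a $w$ we have $b_{n,i,w}\ne0$ for some $n$ with $1\le n\le w$.

(1) By \eqref{window}, at least $\lfloor N/\delta\rfloor$ integers $w$
with $1\le w\le N$ satisfy $c_w\ne0$. Each of them contributes a
different non-zero term to $\sum_{n=1}^N\sum_wb_{n,i,w}$.

(2) The generators of $F_n$ map to non-zero elements of $F_{n-1}$. By
induction on $n$, they have degree at most $ns$. Apply \eqref{window}
with $m=(a-1)s$, and choose $n$ as above. Then
$(a-1)s<w\le ns$ and $n\le w\le(a-1)s+\delta$.

(3) Over a Koszul algebra $b_{n,i,w}=0$ unless $w=n$, so
$e_n(S)=|c_n|$. Now use \eqref{window}.
\end{proof}

Over a self-injective algebra the hypothesis on $\Ext^n_\La(S,\La)$ is
automatic. Theorem 1 thus follows from Theorem \ref{simple}(1) and
\ref{degree}. A simple module with $e_1(S)\ne0$ is not projective, so
we obtain:

\begin{corollary}
The extension conjecture holds for every self-injective algebra that
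admits a positive grading.\qed
\end{corollary}

The bounds in the theorem cannot be improved.

\begin{example}
Let $\La$ be the path algebra of an oriented cycle with $r$ vertices,
modulo all paths of length $2$. It is self-injective and Koszul, with
$s=1$ and $\delta=r$. Taking syzygies permutes the simple modules
cyclically. Hence $e_n(S)=1$ if $r$ divides $n$, and $e_n(S)=0$
otherwise. Equality holds in (1) for all $N$, and the intervals in (2)
and (3) cannot be shortened.
\end{example}

We record two sources of algebras to which the theorem applies.

\begin{example}
Let $A\neq0$ be any positively graded algebra, and choose $c$ larger
than its top degree. Grade the trivial extension
$\La=A\ltimes\Hom_k(A,k)$ by placing the dual of $A_w$ in degree $c-w$.
Then $\La$ is positively graded and symmetric, and no simple
$\La$-module is projective. Thus every simple $\La$-module has
self-extensions in infinitely many degrees.
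\end{example}

The finite generation conjecture of Etingof and Ostrik \cite{EO} would
imply that every non-semisimple finite-dimensional Hopf algebra has
infinite-dimensional cohomology. We get this conclusion for gradable
algebras, with no condition on the comultiplication.

\begin{corollary}
Let $H$ be a finite-dimensional Hopf algebra that is not semisimple. If
the algebra $H$ admits a positive grading, then $\Ext^n_H(k,k)\ne0$ for
infinitely many $n$. This holds in particular for $H=B\#K$, where $K$
is a semisimple Hopf algebra and $B\ne k$ is a finite-dimensional
Nichols algebra over $K$.
\end{corollary}

\begin{proof}
The algebra $H$ is Frobenius, and $k$ is a projective $H$-module only
if $H$ is semisimple; see \cite[Chapter 2]{Mo}. So Theorem 1 applies.
The algebra $B\#K$ is graded by the grading of $B$, with $K$ in degree
$0$, and its positive part is a non-zero nilpotent ideal.
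\end{proof}

\begin{remark}
The hypothesis on $\Ext^n_\La(S,\La)$ cannot simply be dropped from
Theorem \ref{simple}, as algebras of finite global dimension show. Nor
can $S$ be replaced by an arbitrary cyclic graded module. Let
$\La=k\langle x,y\rangle/(x^2,y^2,xy+qyx)$, where $q\ne0$ is not a root
of unity. The module $M=\La/\La(x+y)$ is not projective, but
$\Ext^n_\La(M,M)=0$ for $n\ge2$; this example is due to Schulz
\cite{Sc}.
\end{remark}

\section{Growth of self-extensions}

In this section $\La$ and $S=S_i$ are as in Theorem \ref{simple}, and
we keep the notation of its proof. We saw there that
$f=\Delta_i/\Delta$ is a non-zero rational function vanishing at
$\infty$; in particular it is not a polynomial. The next result
contains Theorem 2.

\begin{theorem}\label{growth}
If no root of $\Delta(t)$ is a root of unity, then
$\limsup_n\sqrt[n]{e_n(S)}>1$.
\end{theorem}

\begin{proof}
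Let $g(t)$ be the denominator of $f$ in lowest terms. By Gauss's lemma
we may take $g$ to be a divisor of $\Delta$ in $\mathbb Z[t]$ with
$g(0)=1$. It is not constant. The polynomial $t^{\deg g}g(t^{-1})$ is
monic, has integer coefficients, and does not vanish at $0$. If all its
roots had absolute value at most $1$, they would be roots of unity by
Kronecker's theorem. Hence $f$ has a pole of absolute value $\rho<1$.

For $0<x<1$, the vanishing of $b_{n,i,w}$ for $w<n$ gives
\[
\sum_w|c_w|x^w\le\sum_{n,w}b_{n,i,w}\,x^w\le\sum_ne_n(S)\,x^n\,.
\]
The left side diverges for $\rho<x<1$, so
$\limsup_n\sqrt[n]{e_n(S)}\ge1/\rho$.
\end{proof}

Following \cite[1.4]{Se}, a factorization $u(t)q(t)v(t)$ in
$\mathbb Z[t]$ is called {\em good} under three conditions: each of
$u$, $v$ is irreducible or equal to $1$; the coefficients of $q$ are
non-negative; and no root of $v$ of least absolute value is a positive
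real number. The use of Pringsheim's theorem below is taken from the
proof of \cite[1.5]{Se}.

\begin{proposition}
Assume that $\La$ is Koszul and that $\Delta(-t)=u(t)q(t)v(t)$ is a
good factorization. Then $u\ne1$. If $\rho$ is the least absolute value
of a root of $u$, and $F$ is the minimal projective resolution of $S$,
then
\[
\limsup_n\sqrt[n]{e_n(S)}=\limsup_n\sqrt[n]{\dim_kF_n}=1/\rho\,.
\]
\end{proposition}

\begin{proof}
As $\La$ is Koszul, the series $E_j(t)=p_{S,j}(-t)=\sum_nb_{n,j,n}t^n$
have non-negative coefficients, and $E_i(t)=\sum_ne_n(S)t^n$. By
\eqref{Cp} there are polynomials $m_j$ with
\[
qE_j=\frac{m_j}{uv}\,.
\]
Note that $q(0)=1$, so each coefficient of $E_j$ is at most the
corresponding coefficient of $qE_j$. Pringsheim's theorem
\cite[7.21]{Ti} states that the radius of convergence of a series with
non-negative coefficients, when finite, is a singular point.

Suppose that $u$ divides $m_i$. If $v$ did not divide $m_i/u$, then the
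poles of $qE_i$ would be exactly the roots of $v$. By Pringsheim's
theorem one of least absolute value would be positive, contrary to
hypothesis. So $qE_i$ is a polynomial, and hence so is $E_i$. This is
impossible, because $E_i(t)=f(-t)$. Thus $u$ is irreducible and does
not divide $m_i$. Every root of $u$ is then a pole of $E_i$, so $E_i$
has radius of convergence at most $\rho$.

Now suppose that some $qE_j$ has radius of convergence $\rho'<\rho$. By
Pringsheim's theorem $\rho'$ is a pole of $qE_j$. It is not a root of
$u$, so it is a root of $v$, and $v$ does not divide $m_j$. All roots
of $v$ are then poles of $qE_j$, so $\rho'$ has least absolute value
among them. This is again contrary to hypothesis.

Therefore every $E_j$ has radius of convergence at least $\rho$, with
equality for $j=i$. It remains to note that
$\dim_kF_n=\sum_jb_{n,j,n}\dim_kP_j$.
\end{proof}

\section{Symmetric algebras}

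In this section $\La$ is positively graded and symmetric, that is, it
has a linear form $\tau$ with $\tau(ab)=\tau(ba)$ for which the pairing
$(a,b)\mapsto\tau(ab)$ is non-degenerate. We assume that $\La$ is
indecomposable and not semisimple.

\begin{chunk}\label{form}
The form $\tau$ can be chosen to vanish outside a single component
$\La_s$, and then $s\ge1$.

To see this, write $\tau=\sum_w\tau_w$, where $\tau_w$ agrees with
$\tau$ on $\La_w$ and vanishes on the other components. Each $\tau_w$
vanishes on commutators, so $\tau_w(a)=\tau(z_wa)$ for a central
element $z_w$, and $\sum_wz_w=1$. The center of $\La$ is local, so some
$z_s$ is a unit, and we replace $\tau$ by $\tau_s$. Since
$\La_{>0}\ne0$, non-degeneracy forces $s\ge1$.

For a graded module $M$ set $M^*=\Hom_\La(M,\La)$. The map
$\varphi\mapsto\tau\varphi$ identifies $(M^*)_w$ with the $k$-dual of
$M_{s-w}$. Writing $P_j=\La\epsilon$ for an idempotent
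$\epsilon\in\La_0$, we deduce that $\Hom_\La(M,P_j)_w$ is dual to
$\epsilon M_{s-w}=\Hom_\La(P_j,M)_{s-w}$.
\end{chunk}

\begin{theorem}\label{symmetric}
If $M$ is a graded module with $\Ext^n_\La(M,M)=0$ for all $n>0$, then
\[
\dim_k\sEnd_\La(M)_w=\dim_k\sEnd_\La(M)_{s-w}\qquad\text{for all }w\,.
\]
In particular, if $M$ is not projective, then $\sEnd_\La(M)$ is
non-zero in each of the two distinct degrees $0$ and $s$.
\end{theorem}

\begin{proof}
Since $P_j$ is injective, Lemma \ref{euler}(1), \ref{form} and
\eqref{hom} give
\[
\langle M,P_j\rangle(t)=\Hi_{\Hom_\La(M,P_j)}(t)=t^s\,d_j\,h_{M,j}(t^{-1})\,.
\]
By Lemma \ref{euler}(2) we then have
\[
\langle M,M\rangle(t)=t^s\sum_jd_j\,h_{M,j}(t^{-1})\,p_{M,j}(t)
=t^s\langle M,M\rangle(t^{-1})\,.
\]
The hypothesis and Lemma \ref{euler}(1) identify $\langle M,M\rangle$
with $\Hi_{\End_\La(M)}$. Thus the components of $\End_\La(M)$ in
degrees $w$ and $s-w$ have the same dimension.

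It suffices to prove the same for the ideal $I$ of endomorphisms that
factor through a projective module. This ideal is the image of the map
of degree $0$
\[
\theta\colon M^*\otimes_kM\to\End_\La(M)\,,\qquad
\theta(\varphi\otimes x)(y)=\varphi(y)x\,.
\]
Define a bilinear form on $M^*\otimes_kM$ by
$\beta(\varphi\otimes x,\psi\otimes y)=\tau(\varphi(y)\psi(x))$. It is
symmetric, and it vanishes on homogeneous elements unless their degrees
add up to $s$. For every $z\in M^*\otimes_kM$ we have
\[
\beta(z,\psi\otimes y)=\tau\psi\big(\theta(z)(y)\big)\,.
\]
Every linear form on $M$ equals $\tau\psi$ for some $\psi$, so the
radical of $\beta$ is the kernel of $\theta$. Hence $\beta$ induces a
perfect pairing between $I_w$ and $I_{s-w}$.

For the last assertion, note that the identity of a non-projective
module is a non-zero element of $\sEnd_\La(M)_0$.
\end{proof}

To pass to ungraded modules we use the well-known fact that rigid
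modules are gradable. We include a proof that works in every
characteristic.

\begin{lemma}\label{gradable}
If $k$ is algebraically closed and $\Ext^1_\La(M,M)=0$, then $M$ admits
a grading.
\end{lemma}

\begin{proof}
For $\lambda\in k^\times$ let $\sigma_\lambda$ be the automorphism of
$\La$ that multiplies $\La_w$ by $\lambda^w$. By Voigt's lemma, see
\cite[\S1]{G}, the module structures on the vector space $M$ that are
isomorphic to the given one form an open subset of the variety of all
module structures. So the $\lambda$ for which the twist of $M$ by
$\sigma_\lambda$ is isomorphic to $M$ form an open subgroup of
$k^\times$, and this must be all of $k^\times$. The linear algebraic
group
\[
G=\{(g,\lambda)\in\GL(M)\times k^\times\mid
g(ax)=\sigma_\lambda(a)g(x)\text{ for all }a\in\La,\ x\in M\}
\]
therefore maps onto $k^\times$. So does its identity component, and
hence so does a maximal torus, by \cite[11.14]{B}. Thus $G$ has a
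one-parameter subgroup $\lambda\mapsto(g_\lambda,\lambda^m)$ with
$m\ge1$. The weight spaces $M^{(j)}$ of $g_\lambda$ satisfy
$\La_wM^{(j)}\subseteq M^{(j+mw)}$, and
$M_w=\bigoplus_{mw\le j<m(w+1)}M^{(j)}$ defines a grading of $M$.
\end{proof}

\begin{proof}[Proof of Theorem 3]
The center of a positively graded algebra is graded and its positive
part is nilpotent, so central idempotents have degree $0$. Each block
is therefore positively graded and symmetric. Passing to the block on
which $M$ is not projective, we may assume that $\La$ is indecomposable
and not semisimple. If $\Ext^n_\La(M,M)=0$ for all $n>0$, then $M$ can
be graded by Lemma \ref{gradable}. Theorem \ref{symmetric} then gives
$\dim_k\sEnd_\La(M)\ge2$, a contradiction.
\end{proof}

Theorem 3 has a consequence for algebras that are not themselves
assumed to be graded.

\begin{corollary}
Let $k$ be algebraically closed and let $\Gamma$ be a self-injective
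$k$-algebra. Assume that its stable module category is equivalent, as a
$k$-linear triangulated category, to that of a positively graded
symmetric algebra. Then every non-projective simple $\Gamma$-module $S$
has $\Ext^n_\Gamma(S,S)\ne0$ for some $n>0$.
\end{corollary}

\begin{proof}
One has $\sEnd_\Gamma(S)=k$. The equivalence preserves stable
endomorphism algebras and the spaces $\Ext^n$ for $n>0$, so Theorem 3
applies to the image of $S$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABS} L.~L.~Avramov, R.-O.~Buchweitz, J.~D.~Sally, {\em Laurent
coefficients and Ext of finite graded modules}, Math. Ann. {\bf 307}
(1997), 401--415.

\bibitem{B} A.~Borel, {\em Linear algebraic groups}, second edition,
Grad. Texts in Math. {\bf 126}, Springer, 1991.

\bibitem{EHSST} K.~Erdmann, M.~Holloway, N.~Snashall, \O.~Solberg,
R.~Taillefer, {\em Support varieties for selfinjective algebras},
$K$-Theory {\bf 33} (2004), 67--87.

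\bibitem{EO} P.~Etingof, V.~Ostrik, {\em Finite tensor categories},
Mosc. Math. J. {\bf 4} (2004), 627--654.

\bibitem{G} P.~Gabriel, {\em Finite representation type is open},
Representations of algebras (Ottawa, 1974), Lecture Notes in Math.
{\bf 488}, Springer, 1975, 132--155.

\bibitem{GSZ} E.~L.~Green, \O.~Solberg, D.~Zacharia, {\em Minimal
projective resolutions}, Trans. Amer. Math. Soc. {\bf 353} (2001),
2915--2939.

\bibitem{ILP} K.~Igusa, S.~Liu, C.~Paquette, {\em A proof of the strong
no loop conjecture}, Adv. Math. {\bf 228} (2011), 2731--2742.

\bibitem{LM} S.~Liu, J.-P.~Morin, {\em The strong no loop conjecture
for special biserial algebras}, Proc. Amer. Math. Soc. {\bf 132}
(2004), 3513--3523.

\bibitem{Mo} S.~Montgomery, {\em Hopf algebras and their actions on
rings}, CBMS Regional Conf. Ser. in Math. {\bf 82}, Amer. Math. Soc.,
1993.

\bibitem{O} OpenAI, {\em A counterexample to Tachikawa's second
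conjecture}, preprint, September 2026, github.com/openai/math.

\bibitem{Sc} R.~Schulz, {\em Boundedness and periodicity of modules
over QF rings}, J. Algebra {\bf 101} (1986), 450--469.

\bibitem{Se} L.~M.~\c Sega, {\em Vanishing of cohomology over
Gorenstein rings of small codimension}, Proc. Amer. Math. Soc.
{\bf 131} (2003), 2313--2323.

\bibitem{T} H.~Tachikawa, {\em Quasi-Frobenius rings and
generalizations}, Lecture Notes in Math. {\bf 351}, Springer, 1973.

\bibitem{Ti} E.~C.~Titchmarsh, {\em The theory of functions}, second
edition, Oxford Univ. Press, 1939.

\bibitem{W} G.~V.~Wilson, {\em The Cartan map on categories of graded
modules}, J. Algebra {\bf 85} (1983), 390--398.

\bibitem{X} W.~Xia, {\em The Auslander--Reiten conjecture for quantum
complete intersections}, arXiv:2609.24007.

\bibitem{ZZ} X.~Zhang, P.~Zhou, {\em The Auslander--Reiten conjecture
for algebras with radical cube zero}, arXiv:2609.08679.

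\end{thebibliography}

\end{document}
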